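# Offline decoding in optimal time with finite-state automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a deterministic, translation-invariant cellular automaton that decodes the toric code in any dimension, with a number of bits per site independent of the linear size $L$. Below a constant threshold, and for every $p$-bounded noise model, it halts in expected time $O(\log L)$ and fails with probability $e^{-\Omega(L)}$. We also prove that under i.i.d. noise, every decoder with a bounded signal speed needs time $\Omega(\log L)$. The time complexity of local offline decoding is therefore $\Theta(\log L)$.

## 1 Introduction

A cellular automaton decoder places a small classical processor at each stabilizer of a topological code and lets neighboring processors exchange messages [1–4]. Such a decoder needs no central computer. It also provides local dynamics that turn a noisy topological state back into a clean one, which is how mixed-state phases are compared [5]. In both roles, a basic question is how long the dynamics must run.

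We study this question for offline decoding, where noise acts once and measurements are perfect. Lake [1] gave a message-passing decoder with expected running time $O((\log L)^\eta)$, where the proven exponent is $\eta\approx3.7$. That work shows that its decoder cannot achieve $\eta=1$ for general $p$-bounded noise. It conjectures $\eta=1$ for noise with short-range correlations, and suggests that no local decoder can be faster. Selub, Bhardwaj and Lake [6] have since reduced the memory to a constant number of bits per site, again with a polylogarithmic bound on the time.

Here we prove the conjectured lower bound. We match it, for all $p$-bounded noise, with a new finite-state automaton.

### 1.1 Summary and overview

#### 1.1.1 Construction

The obstacle to $\eta=1$ is what Ref. [1] calls Gerrymandering. A decoder that pairs nearby anyons and then forgets the pairing can lose a constant factor at every length scale. A Cantor-like error then keeps it busy for a time superlinear in the error's weight.

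Our decoder keeps a record in the form of a growing set of *painted* edges. A painted cluster with an odd number of anyons grows in the metric in which painted edges have length zero. Each unit of growth crosses an error that was not painted before, so an error is never charged at two different scales.

Two further ingredients make this fast and local.

1. Many layers of growth are computed at once by a shortest-path relaxation whose source is lowered slowly. Neighboring messages then differ by at most two, so they can be stored modulo five.
2. The computation is run by *tokens*, initially one per anyon. At stage $j$ each token uses a private workspace of side $O(2^j)$. Where tokens are too crowded, we paint a whole ball and charge it to the errors that produced them. This keeps the number of workspaces over each site bounded, with no preassigned hierarchy.

#### 1.1.2 Decoding performance

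**Theorem 1.1 (optimal offline decoding, informal).** *For each dimension $D$ there are a finite-state, translation-invariant automaton decoder and constants $p_c>29^{-D}$ and $a>0$ with the following property. For every $p$-bounded noise model with $p<p_c$,*

$$\mathbb E\,T=O\!\left(1+\frac{\log L}{\log(p_c/p)}\right),\qquad p_{\sf log}\le L^D(p/p_c)^{aL},$$

*where $T$ is the halting time. Conversely, under i.i.d. noise of fixed strength $p$, every decoder with bounded signal speed needs time $\Omega(\log L/\log(1/p))$.*

The proven guarantees compare as follows.

| Decoder | Bits per site | Expected time | Failure probability |
|---|---|---|---|
| Ref. [1] | $O(\log L)$ | $O((\log L)^{3.71})$ | $e^{-\Omega(L^{0.27})}$ |
| Ref. [6] | $O(1)$ | $O((\log L)^{\eta})$, some $\eta$ | $e^{-\Omega(L^{\alpha})}$, some $\alpha>0$ |
| This work | $O(1)$ | $O(\log L)$ | $e^{-\Omega(L)}$ |

All three entries in the last row are optimal up to constants. Our bound on $p_c$ covers the range proved in Ref. [1].

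### 1.2 Comparison with prior work

Growing odd clusters, and charging the growth to the edges that leave them, is the moat argument of Goemans and Williamson [7]. It underlies the union-find decoder [8]. Free passage through earlier clusters also appears in the shortcuts of Hutter, Loss and Wootton [9], and the doubling schedule follows Bravyi and Haah [10].

Chan and Benjamin [11] gave a strictly local union-find decoder with a polynomial worst-case runtime. Yoshida, Lake and Yamasaki [12] proved a union-find threshold with subexponential error suppression and quasi-polylogarithmic parallel time. Logarithmic parallel time has been obtained for minimum-weight decoding on a machine that is not charged for distance [13]. To our knowledge, an $O(\log L)$ bound was not known for a decoder with bounded signal speed and bounded memory. Other recent automata [14, 15] are supported by numerics.

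Our noise hierarchy is a variant of that of Gács [16], which is also used in Ref. [1]. Storing a slowly varying field by its residues is a known device [17, 18]. Our constant-range filter uses local minimum-weight decoding and cluster counting, as in Refs. [19, 20].

### 1.3 Outlook

The result is asymptotic. The number of states is very large, and we report no simulations. We treat $\mathbb Z_2$ anyons with periodic boundaries. We do not address open boundaries or non-Abelian anyons, which Ref. [1] discusses, or noisy measurements, which Ref. [6] covers. Whether the much simpler rule of Ref. [1] runs in time $O(\log L)$ under i.i.d. noise also remains undecided here.

## 2 Preliminaries

### 2.1 Automaton decoders

Qubits live on the edges of $\mathbb Z_L^D$, and $Z$ stabilizers on its sites. We correct $X$ errors. For $D=2$, a second copy of the decoder on the dual lattice corrects $Z$ errors.

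Edge sets are added modulo two. We write $\partial F$ for the set of sites of odd degree in $F$, and call $F$ a *cycle* if $\partial F=\varnothing$. A noise realization $\mathsf N$ creates anyons on $\partial\mathsf N$. Decoding *succeeds* if $\mathsf N$ plus the total correction is a sum of plaquettes (for $D=1$, the empty sum).

An *automaton decoder* has a finite register at each site, initially blank. In the first step each site records its stabilizer value. In each later step it updates its register by a rule of bounded range and may flip adjacent edges. The rule does not depend on position, time or $L$. This is a local synchronous automaton decoder in the sense of Ref. [1, Def. 2.1].

Let $T$ be the time at which all activity stops, counting every step of classical processing. Let $p_{\sf log}$ be the probability that the final correction does not succeed. Leftover anyons count as a failure. Some such convention is needed: for even $L$, symmetry prevents any deterministic translation-invariant rule from clearing two anyons half a period apart.

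A run on the torus is a run on $\mathbb Z^D$ with periodic input, and we always work with this lift. Distances are in the $1$-norm, and $B(y,r)$ is the ball of radius $r$ about $y$. A path $\gamma$ has $|\gamma|$ steps and may revisit sites unless we say otherwise.

### 2.2 Noise models

Noise is *$p$-bounded* if $\mathsf P(F\subset\mathsf N)\le p^{|F|}$ for every set $F$ of edges of the torus. No other assumption on correlations is made.

## 3 Moat-growing decoders

### 3.1 Filtering

The decoder begins with a step of constant range, whose purpose is to improve the numerical value of the threshold. Let $r=2^s\ge4$ be a constant, fixed in Appendix A.

**Definition 3.1 (filter).** An *explanation at $y$* is a set of edges, each meeting $B(y,r)$, whose boundary agrees with $\partial\mathsf N$ on $B(y,r)$. Let $M_y$ be the explanation with the fewest edges. Break ties by comparing indicator vectors lexicographically, using a translation-invariant order on edges. The filter flips the edge from $y$ to $y+\hat e_\nu$ if it belongs to $M_y$, for each positive coordinate direction $\hat e_\nu$.

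Let $\widehat{\mathsf N}$ be the set of flipped edges. Let $E$ be $\mathsf N+\widehat{\mathsf N}$ after deleting every connected component that is a cycle with fewer than $r/4$ edges. The remaining anyons are $\partial E$.

### 3.2 Tokens and paint

Put

$$R_j=2^j,\qquad H=800,\qquad c=2^{-16}.$$

At the start of stage $j\ge1$ there is a set $P_j$ of painted edges, a set $\sigma_j$ of anyons, and a set $A_j$ of sites holding tokens. Initially $P_1=\varnothing$ and $A_1=\sigma_1=\partial E$. Paint is never erased. A *cluster* is a connected component of the graph $(\mathbb Z^D,P_j)$, and $d_j$ denotes distance in this graph.

The *cost* of a path is

$$w_j(\gamma)=\#\{\text{steps of }\gamma\text{ outside }P_j\}+(|\gamma|-R_j)_+ .$$

The second term accounts for the limited time available in a stage. Cost cannot decrease when a path is extended, and minimizers can be taken self-avoiding. For a token $x$, define

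$$u_x(y)=\min\Big\{R_j/2,\ \min_{\gamma:x\to y}w_j(\gamma)\Big\}.$$

A site $y$ is an *obstacle* for $x$ if either

- $y$ is an anyon and $u_x(y)>0$, or
- some painted edge $yy'$ has $u_x(y')>u_x(y)$.

Let $g_x$ be the least value of $u_x$ on an obstacle, or $R_j/2$ if there is none.

**Definition 3.2 (stage $j$).** All tokens act simultaneously, using the configuration at the start of the stage. Token $x$ performs the first applicable action.

1. **Flood.** If $B(x,3R_j)$ contains at least $H$ tokens, paint every edge inside this ball.
2. **Wait.** If $g_x=0$, do nothing.
3. **Clean.** If $\{u_x=0\}$ contains an even number of anyons, annihilate them along a painted spanning tree of this set, and delete the token.
4. **Grow.** Otherwise, paint every edge incident to $S_x=\{u_x<g_x\}$.

This defines $P_{j+1}$ and $\sigma_{j+1}$. Finally, delete every remaining token that has a lexicographically later remaining token within $d_{j+1}$-distance $16R_{j+1}$. The survivors form $A_{j+1}$.

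**Lemma 3.3 (moats).** *Suppose $g_x\ge1$, and put $S^k=\{u_x\le k\}$ for $0\le k<g_x$.*

*(a) Each $S^k$ is a union of clusters. The set $S^0$ is the cluster of $x$, and $S^k\setminus S^0$ contains no anyon.*

*(b) Every endpoint of an edge incident to $S_x$ is joined to $x$ by a path, called a spoke, with at most $3R_j/2$ steps. All its edges are incident to $S_x$, and at most $g_x$ of them lie outside $P_j$.*

*Proof.* A painted edge leaving $S^k$, or an anyon in $S^k\setminus S^0$, would give an obstacle of value less than $g_x$. Sites in $S^0$ are joined to $x$ by paint. This proves (a).

A minimizing path to a site of $S_x$ stays in $S_x$. It has at most $g_x-1$ unpainted steps and at most $R_j+g_x-1$ steps in all. Appending one edge proves (b). ∎

**Lemma 3.4 (tokens).** *At every stage:*

*(a) distinct tokens satisfy $d_j(x,x')>16R_j$;*

*(b) every finite cluster containing an anyon contains a token;*

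*(c) a set of diameter at most $3R_j$ contains fewer than $H$ tokens of $A_{j+1}$.*

*Proof.* Part (a) follows from the final deletion step, and is trivial for $j=1$. In particular, a cleaned cluster contains only one token, so cleaning actions never conflict.

Part (b) holds for $j=1$. Suppose a finite cluster of $P_{j+1}$ contains an anyon. That anyon's cluster in $P_j$ had a token, which did not clean. The lexicographically last remaining token in the new cluster therefore survives.

If (c) failed, all $H$ tokens would have flooded at stage $j$. They would then be within $d_{j+1}$-distance $3R_j$ of one another, contradicting (a). ∎

### 3.3 Message passing modulo five

The function $u_x$ takes unboundedly many values, but it can be computed with bounded messages. Fix a set $Y$ of sources and an integer $m\ge0$. Start from $h_0\equiv m$ and iterate

$$h_{t+1}(y)=\begin{cases}(m-t-1)_+,&y\in Y,\\[2pt]\min\big\{h_t(y),\ \min_{z\sim y}\big(h_t(z)+\mathbf 1_{yz\notin P_j}\big)\big\},&y\notin Y.\end{cases}\tag{1}$$

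**Lemma 3.5 (bounded gradients).** *At time $m+R_j$ we have $h(y)=\min\{m,\min_{\gamma:Y\to y}w_j(\gamma)\}$. At all times, each value drops by at most one per step, and neighboring values differ by at most two.*

*Proof.* Induction on $t$, splitting off the last edge of a path, gives

$$h_t(y)=\min\Big\{m,\ \min_{\gamma:Y\to y}\big[\#\{\text{unpainted steps}\}+(m-t+|\gamma|)_+\big]\Big\}.$$

This proves the first claim, and shows that $h_t-1\le h_{t+1}\le h_t$. For $y\notin Y$ and $z\sim y$ it follows that $h_{t+1}(y)\le h_t(z)+1\le h_{t+1}(z)+2$. Sources hold the global minimum, so the same bound holds for them. ∎

Residues modulo five thus determine all differences between neighbors, which is enough to execute (1). Appendix B uses this to prove the following.

**Proposition 3.6 (implementation).** *An automaton decoder carries out Definitions 3.1 and 3.2. There is a constant $\tau\ge1$ such that stage $j$ begins by time $\tau R_j$. If $A_j=\varnothing$, the automaton has halted by then.*

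## 4 Clustering and erosion

We first define a hierarchy of error locations whose high levels are exponentially rare. We then show, deterministically, that the decoder can reach stage $j$ only near a large set of level-$j$ locations.

### 4.1 Clustering and sparsity

**Definition 4.1 (levels).** Let $V_1$ be the set of endpoints of edges of $E$, and put $\theta_j=\frac c4\sqrt{R_j}$. Let $V_{j+1}$ be the union of all subsets of $V_j$ that have at least $\theta_j$ sites and diameter at most $80R_j$. A site $y$ is *$j$-heavy* if $B(y,9R_j)$ contains at least $cR_j$ sites of $V_j$.

The number of sites required for heaviness is linear in the scale. This is what removes the stretched exponentials.

**Theorem 4.2 (sparsity).** *The constants $r=2^s$ and $p_c>29^{-D}$ can be chosen so that, for all $p$-bounded noise with $p<p_c$,*

$$\mathsf P(y\text{ is }j\text{-heavy})\le(p/p_c)^{cR_j/r^D}$$

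*whenever $j>s$ and $200R_j\le L$.*

The proof is in Appendix A.

### 4.2 Linear erosion

**Theorem 4.3.** *For every noise realization and every $j\ge1$:*

*(i) For each $x\in A_j$ there is a set $W_j(x)\subset V_j$ of at least $cR_j$ sites, all within $d_j$-distance $8R_j$ of $x$.*

*(ii) There is an edge set $Z_j$ with $\partial Z_j=\sigma_j$ such that every edge of $Z_j\setminus P_j$ belongs to $E$ and has both endpoints in $V_j$.*

*(iii) Let $\gamma$ be a self-avoiding path, and let $F$ be its set of edges outside $P_j$. Suppose that $|F\setminus E|\le R_j/2$, and that every path in $P_j\cup F$ joining the ends of $\gamma$ has at least $R_j$ steps. Then at least $2cR_j$ sites of $V_j$ lie within $d_j$-distance $8R_j$ of $\gamma$.*

By Lemma 3.4(a), the sets $W_j(x)$ of distinct tokens are disjoint.

We prove the three statements together by induction. For $j=1$, (i) and (ii) hold with $W_1(x)=\{x\}$ and $Z_1=E$. We show below that (i) and (ii) at stages before $j$ imply (iii) at stage $j$. We then advance (i) and (ii) to stage $j+1$.

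#### 4.2.1 Witnesses for painted regions

**Lemma 4.4.** *Assume (i) and (ii) at stage $i$. Each growth or flood action $\mu$ of that stage, performed by a token $x$, has a witness $W_\mu\subset V_i$ with the following properties.*

*(a) For growth, $W_\mu\subset S_x$ and $|W_\mu|\ge g_x/2$. Each site lies in fewer than $H$ growth witnesses, counting all stages together.*

*(b) For a flood, $|W_\mu|\ge HcR_i$, and $W_\mu$ lies within $d_{i+1}$-distance $11R_i$ of $x$.*

*Proof.* For growth, each $S^k$ with $k<g_x$ is finite and contains an odd number of anyons. Some edge of $Z_i$ therefore leaves it. This edge is unpainted by Lemma 3.3(a), so its inner endpoint lies in $V_i$. Let $W_\mu$ consist of one such endpoint for each $k$. One step raises $u_x$ by at most two, so the endpoint chosen for $k$ has value $k-1$ or $k$. Hence $|W_\mu|\ge g_x/2$.

A site of $W_\mu$ has an unpainted incident edge before stage $i$ and none afterwards. It can therefore belong to growth witnesses of only one stage. The tokens concerned are within distance $3R_i/2$ of the site and did not flood, so there are fewer than $H$ of them.

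For a flood, take the union of $W_i(x')$ over the tokens $x'\in B(x,3R_i)$. ∎

#### 4.2.2 Long paths: proof of (iii)

We reroute $\gamma$ so that the length of the new path is covered by witnesses.

*Step 1: rerouting through moats.* Call the edges of $\gamma$ in $P_j$ *pending*. Process the stages $i=j-1,\dots,1$ in that order. When we reach stage $i$, all pending edges lie in $P_{i+1}$.

Suppose the current path has a pending edge outside $P_i$ that is incident to $S_x$, for some token $x$ that grew at stage $i$. Replace the stretch from the first such edge to the last by two spokes through $x$. Label the at most $2g_x$ spoke edges outside $P_i$ with this growth action. Make the other spoke edges pending.

Repeat while possible. Each action is chosen at most once. Any pending edge still outside $P_i$ was painted by a flood of stage $i$, and we label it with that flood. Labeled edges are no longer pending. Since $P_1=\varnothing$, the final path $\gamma_1$ consists of labeled edges and edges of $F$, the latter used at most once each.

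We claim that the witness of every action used lies within $d_j$-distance $8R_j$ of $\gamma$. If an action of stage $i$ was invoked on an original edge of $\gamma$, its witness is within $d_j$-distance $14R_i\le7R_j$ of that edge.

Otherwise it was invoked on a pending spoke edge of a token $x'$ that grew at a later stage $i'$. That edge lies inside $S_{x'}$, which is a union of clusters of $P_{i'}\supset P_{i+1}$. Everything painted by the action, together with its witness, therefore lies in $S_{x'}$. Iterating, we reach a growth action invoked on an original edge. Its set $S_{x'}$ is within $d_j$-distance $3R_{j-1}$ of $\gamma$, which proves the claim.

*Step 2: separating the floods.* Define the *territory* of a flood of stage $i$ to be the $d_j$-ball of radius $11R_i$ about its token. It contains the flood's witness. Go through the floods labeling $\gamma_1$ in order of decreasing stage, and keep a flood if its territory is disjoint from those already kept.

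Each flood-labeled edge then lies within $d_j$-distance $(3+11+11)R_i=25R_i$ of the token of some kept flood, where $i$ is the stage of the kept flood. Assign the edge to such a flood. For each kept flood in turn, replace the stretch from the first to the last edge still assigned to it by a painted path through its token. This takes at most $50R_i$ steps, which we label with the kept flood and do not assign again.

Call the result $\gamma_2$ and its length $\ell$. It lies in $P_j\cup F$, so $\ell\ge R_j$.

*Step 3: counting.* Let $W$ consist of the endpoints of the edges of $F\cap E$ on $\gamma_2$, together with the witnesses of all actions that still label an edge of $\gamma_2$. The steps of $\gamma_2$ fall into four classes.

- At most $R_j/2\le\ell/2$ lie in $F\setminus E$.
- At most $|W|$ lie in $F\cap E$, because $\gamma$ is self-avoiding.
- At most $\sum2g_x\le4H|W|$ have growth labels, by Lemma 4.4(a).
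- At most $50|W|/(Hc)$ have flood labels, because kept floods have disjoint witnesses.

Hence

$$\frac\ell2\le\Big(1+4H+\frac{50}{Hc}\Big)|W|=7297\,|W|\le\frac{|W|}{8c},$$

and so $|W|\ge4c\ell$.

*Step 4: raising the level.* Consider a site of $W$ in $V_i\setminus V_{i+1}$, with $i<j$. It lies on $\gamma_2$ or in a witness of stage at most $i$. In either case it is within distance $(25+11)R_i=36R_i$ of $\gamma_2$.

Cut $\gamma_2$ into at most $2\ell/R_i$ pieces of length at most $R_i$. The sites of $V_i\setminus V_{i+1}$ within distance $36R_i$ of one piece form a set of diameter at most $73R_i$. By Definition 4.1 there are fewer than $\theta_i$ of them. Therefore

$$|W\setminus V_j|\le\sum_{i\ge1}\frac{2\ell\theta_i}{R_i}=\frac{c\ell}2\sum_{i\ge1}2^{-i/2}<2c\ell .$$

Thus $|W\cap V_j|\ge2c\ell\ge2cR_j$. Step 1 showed that these sites are within $d_j$-distance $8R_j$ of $\gamma$. This proves (iii). ∎

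#### 4.2.3 Advancing the stage

*Proof of (i) at stage $j+1$.* Let $x\in A_{j+1}$. It suffices to find $2cR_j$ sites of $V_j$ within $d_{j+1}$-distance $16R_j$ of $x$. Such a set has diameter at most $32R_j$ and more than $\theta_j$ sites, so it lies in $V_{j+1}$.

If $x$ flooded, or grew with $g_x=R_j/2$, its witness is such a set.

Otherwise $x$ waited or grew, and some obstacle $y$ has $u_x(y)=g_x<R_j/2$. Let $\gamma$ be a self-avoiding minimizing path from $x$ to $y$. It has at most $3R_j/2$ steps. Each unpainted step raises the cost, so it starts in $S_x$. Hence $\gamma\subset P_{j+1}$. There are two kinds of obstacle to consider.

*A painted edge $yy'$ has $u_x(y')>g_x$.* Let $F$ be the edges of $\gamma$ outside $P_j$, so $|F|\le g_x$. Suppose a path from $x$ to $y$ in $P_j\cup F$ had fewer than $R_j$ steps. We could make it self-avoiding and append $yy'$, reaching $y'$ at cost at most $g_x$. This is impossible, so (iii) applies to $\gamma$ and gives the required sites.

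*The site $y$ is an anyon and $g_x\ge1$.* Then $y$ is outside the cluster of $x$. If a token $x'$ has $d_j(y,x')\le R_j$, use the disjoint union $W_j(x)\cup W_j(x')$. If not, Lemma 3.4(b) implies that the cluster of $y$ contains a site at $d_j$-distance exactly $R_j$ from $y$. Apply (iii) to a shortest painted path to that site. Either way, the sites obtained are within $d_{j+1}$-distance $(\frac32+1+8)R_j$ of $x$. ∎

*Proof of (ii) at stage $j+1$.* Let $Z'$ be the union of the components of $Z_j$ that contain an anyon. Let $Z_{j+1}$ be $Z'$ plus the edges flipped at stage $j$. Then $\partial Z_{j+1}=\sigma_{j+1}$. The flipped edges are painted, so every edge of $Z_{j+1}\setminus P_{j+1}$ lies in $Z'\setminus P_j$.

Let $y\in V_j$ be an endpoint of such an edge. It is joined within $E\cup P_j$ to an anyon. By Lemma 3.4(b), it is then joined either to a token or to arbitrarily distant sites.

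So either $B(y,R_j)$ contains a token, or it contains a self-avoiding path in $E\cup P_j$ from $y$ to a site at distance $R_j$. By (i) or (iii), $y$ is $j$-heavy. Thus $y$ belongs to a subset of $V_j$ with diameter at most $18R_j$ and at least $\theta_j$ sites, and $y\in V_{j+1}$. ∎

This completes the proof of Theorem 4.3.

**Corollary 4.5.** *If $r<R_j<L$ and no site is $j$-heavy, then $T\le\tau R_j$ and decoding succeeds.*

*Proof.* By (i), $A_j=\varnothing$. By (iii), every component of $E\cup P_j$ has diameter less than $R_j$. Lemma 3.4(b) now shows that no anyon remains.

The correction $C$ applied after the filter lies in $P_j$. So $E+C$ is a cycle whose components have diameter less than $L$, as do the cycles deleted in defining $E$. Every finite cycle in $\mathbb Z^D$ is a sum of plaquettes. Projecting one component from each translation class to the torus proves the claim. ∎

## 5 Threshold theorems and decoding times

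### 5.1 Bounds on logical error rates and decoding times

**Theorem 5.1 (threshold and decoding time).** *For every $D\ge1$ there are constants $p_c>29^{-D}$, $a>0$, $t_0$ and $L_0$ for which the automaton of Section 3 has the following property. For all $L\ge L_0$ and all $p$-bounded noise with $p<p_c$,*

$$\mathsf P(T>t)\le L^D(p/p_c)^{at}\quad(t\ge t_0),\qquad p_{\sf log}\le L^D(p/p_c)^{aL}.$$

*In particular,*

$$\mathbb E\,T\le t_0+2+\frac{1+D\ln L}{a\ln(p_c/p)}.$$

*Proof.* The token set is $L$-periodic. If $3R_j\ge HL$, any token of $A_{j+1}$ would have $H$ translates in a set of diameter $3R_j$, contrary to Lemma 3.4(c). Thus $T\le2\tau HL$ for every input.

For $t\le2\tau HL$, let $j$ be the largest integer with $R_j\le t/(400\tau H)$. Then $\tau R_j\le t$ and $200R_j\le L$. Also $j>s$ once $t\ge t_0$, for a suitable constant $t_0$. By Theorem 4.2 and a union bound, some site is $j$-heavy with probability at most $L^D(p/p_c)^{at}$, where $a=c/(800\tau Hr^D)$.

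Outside this event, Corollary 4.5 gives both $T\le t$ and success. This proves the tail bound, and taking $t=2\tau HL$ proves the bound on $p_{\sf log}$. Summing the smaller of $1$ and the tail bound over $t$ gives the expectation. ∎

### 5.2 Absence of Gerrymandering

**Corollary 5.2.** *For $L\ge L_0$, every error of weight $w<aL$ is corrected, in time $O(1+w)$.*

*Proof.* Consider noise that equals the given error with probability $p^w$ and is empty otherwise. It is $p$-bounded. Apply Theorem 5.1 and let $p\to0$. Failure would force $w\ge aL$, and $T>t\ge t_0$ would force $w\ge at$. ∎

### 5.3 A matching lower bound

Say that a decoder has *speed $v$* if its net correction on an edge after $t$ steps depends only on the initial syndrome within distance $vt$ of the edge, and on randomness independent of the noise. We take $v$ to be a positive integer. The decoder may have unlimited memory and need not be translation invariant. Ref. [1] proves a lower bound of order $(\log L)^{1/D}$, which we now improve.

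**Theorem 5.3.** *Fix $0<p\le1/2$. Under i.i.d. noise of strength $p$, any decoder of speed $v$ leaves anyons at every time*

$$t\le\frac{D\ln L}{4v\ln(1/p)},$$

*with probability tending to one as $L\to\infty$.*

*Proof.* Condition on the decoder's randomness and fix $t$. Put $n=2vt+4$. Choose a site $y$, and let $\gamma$ be a straight path of $n$ steps from $y$ to $y'$. Let $O$ be the event that $U=B(y,vt+1)$ contains an odd number of anyons at time $t$.

Replacing $\mathsf N$ by $\mathsf N+\gamma$ changes the initial syndrome only at $y\in U$ and $y'\notin U$. Every edge leaving $U$ is farther than $vt$ from both sites, so the correction on it is unchanged. The replacement therefore exchanges $O$ with its complement. It multiplies the probability of each realization by at least $p^n$. Hence $\mathsf P(O)\ge p^n(1-\mathsf P(O))$, and $\mathsf P(O)\ge p^n/2$.

The event $O$ depends only on noise within distance $n$ of $y$. Placing $y$ on a grid of spacing $3n$ gives independent events, so

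$$\mathsf P(\text{no anyon at time }t)\le\exp\!\Big(-\tfrac12\lfloor L/3n\rfloor^Dp^n\Big).$$

In the stated range, $p^n\ge p^4L^{-D/2}$ and $n=O(\log L)$. A union bound over $t$ finishes the proof. ∎

The same exchange with a noncontractible loop shows that every decoder fails with probability at least $p^L/2$. The exponent $\Theta(L)$ in Theorem 5.1 is therefore optimal as well.

## 6 Desynchronization and Lindbladian dynamics

The global clock can be removed by the marching soldiers scheme [17], as in Ref. [1].

**Corollary 6.1.** *There is a strictly local, translation-invariant, time-independent Lindbladian, acting on the qubits and on finite classical registers, with the following property. For fixed $p<p_c$ and $p$-bounded $X$ noise, it restores the logical state to trace distance $\epsilon$ in time $O(\log(L/\epsilon))$, whenever $3L^D(p/p_c)^{aL}\le\epsilon<1$.*

*Proof.* Give each site a rate-one Poisson clock. When it rings, the site performs its next automaton step, provided that no site within the rule's range is behind it. Each site stores its last two states and its step count modulo three. The stabilizer is measured in the first step, so it is measured before any adjacent edge is flipped. The sites thus reproduce the synchronous computation. These measurements, conditional updates and flips define local jump operators.

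Let $z$ be the size of the rule's neighborhood. The time by which all sites complete $n$ steps is a maximum of at most $L^Dz^n$ sums, each of $n$ independent unit exponential variables. By a Chernoff bound, it exceeds $t$ with probability at most $L^D(2z)^ne^{-t/2}$.

Take $n=\lfloor t/(4\ln2z)\rfloor$. For $n\ge t_0$, Theorem 5.1 bounds the trace distance by

$$L^D\big[e^{-t/4}+(p/p_c)^{an}+(p/p_c)^{aL}\big],$$

which gives the claim. ∎

## Appendix A Sparsity of heavy sites

### A.1 The filtered noise

Call $y$ *bad* if $B(y,2r)$ contains a connected set of at least $r/4$ edges, at least a third of which belong to $\mathsf N$.

**Lemma A.1.** *Every site of $V_1$ is bad.*

*Proof.* Suppose $y$ is not bad. Write $\mathsf N_z$ for the errors meeting $B(z,r)$, which form an explanation at $z$. Adding a component of $\mathsf N_z+M_z$ to $M_z$ gives another explanation. By minimality, each such component has at least as many error edges as other edges.

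For $z\in B(y,r/2)$, let $K$ be the component of $z$ in $(\mathsf N_y+M_y)\cup(\mathsf N_z+M_z)$. It has at most twice as many non-errors as errors, and it lies in $B(y,2r)$. It therefore has fewer than $r/4$ edges, and its sites lie in both $B(y,r)$ and $B(z,r)$.

The edges at these sites on which $M_y$ and $M_z$ differ belong to $K$ and form a cycle. If this cycle were nonempty, adding it would improve one of the two explanations, by weight or by the tie-breaking rule. Hence $M_y$ and $M_z$ agree on the edges at $z$.

It follows that $\widehat{\mathsf N}=M_y$ on all edges inside $B(y,r/2)$. Taking $z=y$, we find that the component of $y$ in $\mathsf N+\widehat{\mathsf N}$ is a cycle with fewer than $r/4$ edges. It is deleted in forming $E$, so $y\notin V_1$. ∎

Choose $0<\xi\le1$ and $\zeta,\omega>0$ with

$$(\xi+\zeta)(1+\omega)^{2D-1}-\xi\le\omega,\tag{2}$$

and put $p_0=\xi^2\zeta$. The following choices satisfy (2) and give $p_0>29^{-D}$.

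| $D$ | $\xi$ | $\zeta$ | $\omega$ | $p_0$ |
|---|---|---|---|---|
| $1$ | $3/5$ | $3/10$ | $3$ | $27/250$ |
| $2$ | $1/6$ | $7/150$ | $1/4$ | $7/5400$ |
| $\ge3$ | $2\zeta$ | $1/(3e(2D-1))$ | $1/(2D-1)$ | $>1/(136(2D-1)^3)$ |

**Lemma A.2.** *Let $p\le p_0$, and let $Q$ be a cube of side $r$. There is a family of edge sets within distance $2r$ of $Q$ such that $\mathsf N$ contains a member whenever $Q$ contains a bad site, and*

$$\sum_{F\text{ in the family}}p^{|F|}\le q:=(5r)^D(1+\omega)^{2D}(p/p_0)^{r/12}.$$

*Proof.* Explore the connected set that makes a site bad, starting from any of its sites. Attach each edge at the endpoint from which it is first reached. This gives a rooted tree of edges in which each edge has at most $2D-1$ children, distinguished by their directions.

Mark the errors, and repeatedly delete unmarked leaves. The resulting tree has $k\ge r/12$ marked edges and at most $2k$ unmarked ones. Together with its root, it determines a set of $k$ errors. These sets form our family.

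Weight marked edges by $\zeta$ and unmarked edges by $\xi$. Then $p^k$ is at most $(p/p_0)^{r/12}$ times the weight of the tree. Let $f_n$ be the total weight of trees of depth at most $n$ that start with a given edge and have only marked leaves. Then $f_0=0$ and

$$f_{n+1}=(\xi+\zeta)(1+f_n)^{2D-1}-\xi .$$

By (2), $f_n\le\omega$ for all $n$. There are at most $(5r)^D$ roots, each with $2D$ possible initial edges, which gives the bound. ∎

### A.2 Proof of Theorem 4.2

Suppose $y$ is $j$-heavy. We construct a subset of $V_1$ that has a short description.

Start with $X_j=V_j\cap B(y,9R_j)$. For $i=j-1,\dots,1$, form $X_i$ from $X_{i+1}$ as follows. For each site of $X_{i+1}$, add a subset of $V_i$ that contains it, has at least $\theta_i$ sites, and has diameter at most $80R_i$. Put $X=X_1$. Then $|X|\ge cR_j$ and $X\subset B(y,89R_j)$.

For each $i<j$, every site of $X$ is within distance $160R_i$ of $X_{i+1}$. It therefore has at least $\theta_i$ sites of $X$ within distance $240R_i$. Let $N_i$ be the number of dyadic cubes of side $R_i$ that meet $X$. A ball of radius $240R_i$ meets at most $482^D$ such cubes, so double counting gives

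$$N_i\le482^D|X|/\theta_i .$$

Let $N=N_s$ be the number of occupied cubes of side $r$. Since $|X|\le r^DN$, we have $N\ge cR_j/r^D$. For $s<i<j$ we also have

$$N_i\le N\min\{1,\ C_1r^D2^{-i/2}\},\qquad C_1=4\cdot482^D/c.$$

Splitting the sum at $i=2Ds$ gives $\sum_{s<i<j}N_i\le(2Ds+3C_1)N$.

Now describe the occupied cubes of side $r$ from the top down. First specify which of the at most $180^D$ possible cubes of side $R_j$ are occupied. Then use $2^D$ bits for each occupied cube of side greater than $r$ to specify its occupied children. This is a prefix-free description of length at most $\kappa sN$, where $\kappa$ depends only on $D$. So at most $2^{\kappa sN}$ families of $N$ cubes can arise.

By Lemma A.1, every cube in the family contains a bad site. At least $N/5^D$ of these cubes have positions congruent modulo $5r$, and their $2r$-neighborhoods are disjoint. They remain disjoint on the torus because $200R_j\le L$. Provided $q\le1$, Lemma A.2 and $p$-boundedness bound the probability that they all contain bad sites by $q^{N/5^D}$.

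Fix any $p_c$ with $29^{-D}<p_c<p_0$. The factor $(p_c/p_0)^{r/12}$ decays exponentially in $r$, while $2^{\kappa s}=r^\kappa$ is polynomial. We can therefore fix $s$ so large that

$$2^{\kappa s}q^{1/5^D}\le\frac p{2p_c}\qquad\text{for all }p\le p_c .$$

It follows that

$$\mathsf P(y\text{ is }j\text{-heavy})\le\sum_{N\ge cR_j/r^D}\Big(\frac p{2p_c}\Big)^N\le(p/p_c)^{cR_j/r^D}.\qquad∎$$

## Appendix B Decoding with a constant number of bits per site

We prove Proposition 3.6. The filter is a fixed local function and takes constant time. Afterwards, each site stores shared bits for its anyon, its token and its incident painted edges.

**Workspaces.** At stage $j$, token $x$ owns a virtual copy of the cube $x+[-32R_j,32R_j]^D$. By Lemma 3.4(c), the number of these cubes over a site is bounded by a constant depending only on $D$. For $j=1$ this follows by counting sites, and the workspaces are created in constant time.

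Give each site that many *slots*. A slot holds the finite state of one virtual cell, together with the slot numbers of its $2D$ neighbors in the same workspace. A single automaton step can then advance all workspaces independently.

Each cell stores the signs of its coordinates relative to $x$. These define a spanning tree directed toward $x$, and tell the cell whether it is lexicographically later than $x$. One cell on an axis marks distance $R_j/2$.

**Timing.** We use the firing squad theorem [21]: a line of $n$ identical finite-state cells, triggered at one end, can enter a designated state simultaneously after exactly $2n-2$ steps. Applying it along each coordinate in turn lets the center deliver a command to all cells at once, after a delay $O(R_j)$ that is the same for every token.

The center measures intervals of length $R_j/2$ by bouncing a signal of speed two off the marker. It can thus start and stop a fixed list of subroutines, with durations that are prescribed multiples of $R_j/2$. Commands in transit use separate tracks.

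Every workspace follows the same schedule, whichever action it selects, so all workspaces stay in step. Shared bits change at only two times in a stage: when the actions are applied, and when the final deletions are made.

**Searching and counting.** A breadth-first search from the center, run for a prescribed time, marks a ball and records parent pointers. It can use all edges or only painted ones.

To sum bits over a tree, each cell repeatedly sets its value to its own bit plus the values of its children. We take sums modulo two, or saturating at $H$. The values stabilize in time equal to the depth of the tree.

These routines implement the flood test, the flood itself and the final deletion test. A painted search of depth $R_j$ finds $\{u_x=0\}$ and its parity. To clean this set, flip each tree edge that has an odd number of anyons below it.

**Growth.** Run (1) three times, storing labels modulo five. Paths from $x$ of cost less than $R_j/2$ stay inside the workspace, so its boundary has no effect.

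1. Take $Y=\{x\}$ and $m=R_j/2$. By Lemma 3.5, this produces the residues of $u_x$. Using these and the marked set $\{u_x=0\}$, each cell determines whether it is an obstacle.
2. Take $Y$ to be the obstacles, again with $m=R_j/2$. Cost is invariant under reversing a path, so the label at $x$ drops exactly $R_j/2-g_x$ times. Record this number in unary along an axis: each drop sends a pulse that fills the first empty cell.
3. Reset all labels to a common value and take $Y=\{x\}$. The center starts lowering its label when a signal from the end of the unary record arrives, after $R_j/2-g_x$ steps. It stops lowering at time $R_j/2$, and the run ends at time $3R_j/2$. This executes (1) with $m=g_x$. The cells whose labels changed are exactly those of $S_x$.

**Changing scale.** Deleted tokens erase their workspaces. Survivors then double theirs, one coordinate direction at a time.

On command, every line in that direction extends both ends at speed $1/2$, while its middle cell sends signals outward at speed one. The signals catch the ends at twice their original distance and stop them. The new marker is placed by the same race.

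Each new cell takes a free slot, with simultaneous requests served in a fixed order. Enough slots exist by the bound for stage $j+1$. Parallel lines advance together, so a new cell obtains its lateral pointers from the neighbors of the cell that created it.

A stage consists of a fixed number of routines, each taking $O(R_j)$ steps. Summing over stages gives the bound $\tau R_j$. When no token remains, no workspace remains, and all activity stops. ∎
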